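\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\hd}{\hat d}
\newcommand{\hB}{\hat B}
\newcommand{\ed}{\mathsf e}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Periods of actions of maximal growth]{Periods of actions of maximal growth of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaynikov proved that a non-elementary hyperbolic group $G$ has a transitive action of maximal growth in which all orbits of all elements are finite. We determine exactly how short these orbits can be. Let $\lambda$ be the growth rate of $G$, let $\tau$ be the least stable length of an element of infinite order, and let $\phi$ be a non-decreasing function. There is an action of maximal growth in which, for large $r$, the orbits of elements of length at most $r$ through the ball of radius $r$ have at most $\phi(r)$ points, if and only if $\sum_r\lambda^{-\tau\phi(r)/2}<\infty$. In particular the optimal orbit length is asymptotic to $\frac{2}{\tau}\log_\lambda r$.
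\end{abstract}
\subjclass{20F67, 20F50, 20F69}
\maketitle

\section{Introduction}
Let $G$ be a non-elementary hyperbolic group with a finite generating set $S$. Denote by $B_r$ the ball of radius $r$ in $G$ and put $f(r)=\#B_r$. A transitive right action of $G$ on a set $X$ with base point $o$ has the growth function $f_o(r)=\#(oB_r)$. Its growth is \emph{maximal} if $f_o(r)\geq cf(r)$ for some $c>0$ and all $r$. This notion is due to Bahturin and Olshanskiy \cite{BO}; the form just given is that of \cite{Cha}.

It was shown in \cite{BO} for free groups, and by Chaynikov \cite{Cha} for all non-elementary hyperbolic groups, that there are actions of maximal growth in which every orbit of every element is finite. Moreover, for any $q<1$ one can have $f_o\geq qf$ and free point stabilizers. Later work produced highly transitive actions of maximal growth \cite{Cha2}. Maximal growth has also been characterized by the action of the stabilizer on the boundary, see \cite{GKN} for free groups and \cite{CGYZ} for hyperbolic ones.

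The constructions of \cite{BO} and \cite{Cha} adjoin a sufficiently high power of one element at a time, and the resulting theorems give no bound on the \emph{period function}
$$\per(r)=\max\{\,\#(x\langle g\rangle)\ \vert\ x\in oB_r,\ g\in B_r\}.$$
In the other direction, growth tightness \cite{AL} implies that the period function of an action of maximal growth is unbounded. Our main result describes all its possible upper bounds. Put
$$\lambda=\lim_{r\to\infty}f(r)^{1/r},\qquad \norm u=\lim_{n\to\infty}\abs{u^n}/n,$$
and let $\tau>0$ be the minimum of $\norm u$ over the elements $u$ of infinite order.

\begin{thm}\label{main}
Let $G$ be a non-elementary hyperbolic group with any finite generating set, and let $\phi:\mathbb N\to[0,\infty)$ be non-decreasing. The following are equivalent.

(a) Some transitive action of $G$ of maximal growth satisfies $\per(r)\leq\phi(r)$ for all large $r$.

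(b) For every $0<q<1$ some transitive action of $G$ with free point stabilizers satisfies $f_o(r)\geq qf(r)$ for all $r$, and $\per(r)\leq\phi(r)$ for all large $r$.

(c) $\sum_{r}\lambda^{-\tau\phi(r)/2}<\infty$.
\end{thm}

The group may have torsion, and nothing but monotonicity is asked of $\phi$. For instance, the bound $\frac2\tau(\log_\lambda r+\theta\log_\lambda\log r)$ can be achieved exactly when $\theta>1$.

\begin{coro}\label{log}
Every action of $G$ of maximal growth satisfies $\per(r)-\frac2\tau\log_\lambda r\to+\infty$. There is an action of maximal growth with $\per(r)\sim\frac2\tau\log_\lambda r$.
\end{coro}

The obstruction in theorem \ref{main} comes from a single element.

\begin{thm}\label{lower}
Let $u\in G$ have infinite order and let $\phi$ be non-decreasing. Suppose that in a transitive action $\#(x\langle u\rangle)\leq\phi(r)$ for all $r$ and all $x\in oB_r$. If $\sum_r\lambda^{-\norm u\phi(r)/2}=\infty$, then $f_o(r)/f(r)\to0$.
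\end{thm}

The existence statement is theorem \ref{subgroup} below. It is a problem of Burnside type, since elements of length $r$ must receive exponents of order $\log r$. We use the periodic quotients of Ivanov and Olshanskiy \cite{IvOl} in the geometric form developed by Coulon; the facts needed are quoted in section \ref{prelim}. In section \ref{walls} we show that aperiodic elements form walls in the Cayley graph. From these walls we build, in section \ref{drift}, a tree on which a power subgroup $N=G^p$ acts and in which most geodesics of $G$ move away from the orbit of the base point at linear speed. We cut the tree into concentric zones and impose a different exponent in each zone. This gives a subgroup $K\leq N$ modulo which most geodesics have no loops. The stabilizer of $o$ is generated by the squares of the elements of $K$.

\section{Hyperbolic groups and their periodic quotients}\label{prelim}
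{\bf Axes.} Let $\Gamma$ be the Cayley graph of $(G,S)$, with metric $d$ and with $G$ acting on the left. Gromov products $(x,y)$ are taken at $1$ and satisfy $(x,y)\geq\min\{(x,z),(z,y)\}-\delta$. Unless we say otherwise, $O(1)$ and unspecified constants depend only on $G$ and $S$.

Let $u$ have infinite order and let $E(u)$ be the maximal elementary subgroup containing it. An \emph{axis} of $u$ is a geodesic $\ga:\mathbb R\to\Gamma$ from the repelling point $u^-$ to the attracting point $u^+$. Fix a constant $\Delta$, large compared with $\delta+1$. A geodesic segment \emph{follows} $u$ if it lies in the $\Delta$-neighborhood of an axis of $u$. Let $D_u(x,y)$ be the greatest length of a segment which follows $u$ and lies on some geodesic $[x,y]$, and $0$ if there is none. We use the following standard facts (see \cite{Gro}, \cite{CDP}).

\smallskip
{\bf (A1)} $d(u^j\ga(t),\ga(t+j\norm u))=O(1)$ for all $j,t$. The axes of the elements of infinite order of $E(u)$ are at Hausdorff distance $O(1)$ from each other. Every $h\in G$ moves some vertex by at most $\norm h+O(1)$.

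{\bf (A2)} Let $x',y'$ be nearest points to $x,y$ on an axis of $u$. Then $D_u(x,y)=d(x',y')+O(1)$. If this number exceeds a fixed constant, every geodesic $[x,y]$ follows $u$ on a segment whose ends are within $O(1)$ of $x'$ and $y'$. In particular $D_u$ satisfies the triangle inequality up to $O(1)$.

{\bf (A3)} For every $R$ there is $C$ such that, if a geodesic segment of length $C\max\{\norm u,\norm v\}$ lies within $R$ of an axis of $u$ and of an axis of $v$, then $E(u)=E(v)$.

{\bf (A4)} For every $R$ there is $s_0$ with the following property. Let $(x_t)$ be a geodesic, let $\abs s\geq s_0$, and let $d(gx_t,x_{t+s})\leq R$ for all $t$ in an interval $J$ of length at least $3\abs s$. Then $g$ has infinite order, $\norm g\leq\abs s+R$, and the geodesic follows $g$ on $J$, apart from end pieces of length $s_0$.

\smallskip
The set of \emph{$m$-aperiodic} elements is
$$P_m=\{g\ \vert\ D_u(1,g)\leq m\norm u\text{ for all $u$ of infinite order}\}.$$
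If $g\in P_m$ and $x,y$ are vertices of a geodesic $[1,g]$, then $x^{-1}y\in P_m$.

\medskip{\bf Counting.} By \cite{Coo}, $\lambda^r\leq f(r)\leq C\lambda^r$. For $E\subset G$ put $\mu(E)=\sum_{g\in E}\lambda^{-\abs g}$. Then $\mu(B_r)\leq C(r+1)$. We call $E$ \emph{thin} if $\#(E\cap B_r)=O(\lambda_1^r)$ for some $\lambda_1<\lambda$.

The \emph{normal form} of $g$ is the lexicographically first geodesic from $1$ to $g$. Its vertices $1=g_0,g_1,\dots,g_{\abs g}=g$ are the \emph{prefixes} of $g$, and the elements $g_t^{-1}g$ are the \emph{suffixes}. An initial segment of a normal form is a normal form. For every $F\subset G$,
\begin{equation}\label{prefix}
\#\{g\in B_r\ \vert\ g\text{ has a prefix in }F\}\leq C\mu(F)f(r).
\end{equation}
An integer $a$ is an \emph{$(E,\ell)$-regular time} of $g$ if $\ell\leq a\leq\abs g-\ell$ and $g_a^{-1}g_t\notin E$ whenever $\abs{t-a}\geq\ell$.

\begin{lemm}\label{regular}
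Let $E=E^{-1}$ be thin. For all large $\ell$, the elements $g$ with fewer than $\abs g/2$ $(E,\ell)$-regular times form a thin set.
\end{lemm}
{\bf Proof} Let $g$ be such an element, with $r=\abs g\geq8\ell$. At least $r/4$ integers are covered by intervals $[s,t]$ with $t-s\geq\ell$ and $g_s^{-1}g_t\in E$. A minimal subcover splits into two families of disjoint intervals, and one of them has total length at least $r/16$. The element $g$ is determined by this family and by the elements read on its intervals and on the gaps. For some $c>0$ the set $E$ has at most $C\lambda^je^{-2cj}$ elements of length $j$. Summing over the families, we bound the number of such $g$ of length $r$ by
$$C\lambda^re^{-cr/16}\Big(1+\sum_{j\geq\ell}C^2e^{-cj}\Big)^r.$$
For large $\ell$ this is at most $C\lambda^re^{-cr/32}$. $\Box$

\begin{thm}\label{CDS}(\cite{CDS})
If $L$ is normal in $G$ and $G/L$ is non-amenable, then $L$ is thin.
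\end{thm}

{\bf Periodic quotients.} For a group $L$ we write $L^n$ for the subgroup generated by all $n$-th powers. Let a group $\Pi$ act acylindrically and non-elementarily on a hyperbolic geodesic space $Y$. Here axes are taken to be quasigeodesics with multiplicative constant $1$ and additive constant a fixed multiple of the hyperbolicity constant. We write $\norm u_Y$ for the stable length. A loxodromic element is \emph{primitive} if it has the least positive stable length in its maximal elementary subgroup.

By acylindricity, the stable lengths of loxodromic elements are bounded away from $0$. Also, the axes of two such elements $u,v$ overlap in length $O(\norm u_Y+\norm v_Y)$ unless $\langle u,v\rangle$ is elementary. See \cite{DGO} or \cite[\S3]{CG}. We consider two situations.

\smallskip
(I) $\Pi$ is a hyperbolic group and its elliptic subgroups are finite. The \emph{admissible} exponents are the large multiples of a suitable integer $p_0$.

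(II) $\Pi$ has no involutions and its elementary subgroups containing a loxodromic element are cyclic. The \emph{admissible} exponents are the large odd integers.

\begin{thm}\label{Coulon}(Coulon)
In situations (I) and (II) there is $C$ such that for every admissible $n$ there are successive quotients $\Pi=\Pi_0\to\Pi_1\to\cdots$, acting on spaces $Y_0,Y_1,\dots$, with the following properties.

(i) $Y_0$ is $Y$ with the metric multiplied by $C/\sqrt n$, and there are equivariant $C/\sqrt n$-Lipschitz maps $Y_k\to Y_{k+1}$.

(ii) The kernel of $\Pi_k\to\Pi_{k+1}$ is generated by $n$-th powers of primitive loxodromic elements of translation length at most $C$ in $Y_k$. Its non-trivial elements move every point of $Y_k$ by at least $\sqrt n/C$.

(iii) Elliptic subgroups of $\Pi$ embed in the direct limit $\Pi_\infty$. Every element of $\Pi_\infty$ has order dividing $n$ or is the image of an elliptic element.

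In situation (II), $C$ and the lower bound for $n$ depend only on the constants of hyperbolicity and acylindricity.
\end{thm}

This is the approximating sequence of \cite[Proposition 5.1 and Theorem 5.4]{CouE} in situation (I), and of \cite[\S6]{Cou16} and \cite[\S4]{CG} in situation (II). We have taken the auxiliary exponent of the induction step ($N_1$ or $n_1$ in those papers) equal to $n$. The scale of $Y_0$ is permitted because the only lower bound among the induction hypotheses is that the injectivity radius be at least a constant times $1/\sqrt{N_1}$. The last claim in (ii) is the injectivity on balls in the small cancellation theorem, which is applied there to $Y_k$ rescaled by a factor of order $1/\sqrt n$. If all elliptic elements have order dividing $n$, then $\Pi_\infty=\Pi/\Pi^n$. We choose $p_0$ so that this holds in situation (I).

We also need Greendlinger's lemma, in a form invariant under rescaling.

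\begin{thm}\label{Green}(\cite[Theorem 3.5]{Cou18}; see \cite{LS} for acylindrical actions)
There is an absolute constant $C$ with the following property. Let $\Pi$ act acylindrically on a $\delta'$-hyperbolic geodesic space $Y$, where $\delta'>0$. Let $\mathcal R$ be a set of loxodromic elements closed under conjugation and inversion. Suppose that the $100\delta'$-neighborhoods of the axes of $\rho,\rho'\in\mathcal R$ meet in diameter at most $\Theta$ unless $\rho'=\rho^{\pm1}$, and that $\norm\rho_Y\geq C(\Theta+\delta')$ for all $\rho\in\mathcal R$. Then for all $x\in Y$ and $h\in\langle\mathcal R\rangle\setminus\{1\}$ there is $\rho\in\mathcal R$ such that the projections of $x$ and $hx$ to the axis of $\rho$ are at distance at least $\norm\rho_Y-C(\Theta+\delta')$.
\end{thm}

\section{Periods of actions of maximal growth}
Short orbits forbid long periodic segments in the geodesics of the Schreier graph. The next lemma measures the cost of such a restriction.

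\begin{lemm}\label{avoid}
Let $u$ have infinite order and let $\psi\geq0$ be non-decreasing. Let $E_\psi$ be the set of $g$ such that $D_{aua^{-1}}(1,g)\leq\psi(\abs a)$ for all $a\in G$. Then for some integer $c=c(u)$
$$\sum_{g\in E_\psi}\lambda^{-\abs g-\psi(\abs g+c)}<\infty.$$
\end{lemm}
{\bf Proof} Constants may depend on $u$. Fix an axis $\ga$ of $u$ and an element $s\notin E(u)$, and put $c=\abs s$. Let $V=\{v\ \vert\ D_u(1,v)\leq C\}$. If neither $v$ nor $s^{-1}v$ is in $V$, then $[1,v]$ follows both $u$ and $sus^{-1}$ from time $O(1)$ to time $C-O(1)$. By (A3) we can fix $C$ so that this never happens. Consequently $\#(V\cap B_r)\geq f(r-c)/2$, and for each $g$ we can choose $a=a(g)\in\{g,gs\}$ with $a^{-1}\in V$.

Let $M$ be a large constant. For $g\in E_\psi$ let $k=k(g)$ be the least integer with $k\norm u\geq\psi(\abs g+c)+M$. For $v\in V$ put $z=au^kv$. The projections of $1$ and $z$ to $a\ga$ are within $O(1)$ of $a$ and $au^k$. So the normal form of $z$ passes within $O(1)$ of $g$, and it follows $aua^{-1}$ on an interval $I(g)$ with ends $\abs g+O(1)$ and $\abs g+k\norm u+O(1)$. These errors do not depend on $M$.

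Suppose that the same $z$ also arises from $g'\in E_\psi$, where $\abs{g'}\geq\abs g$, and put $a'=a(g')$. Then
$$\min\{\abs{g'}-\abs g,\ k\norm u\}-O(1)\leq D_{aua^{-1}}(1,g')\leq\psi(\abs a)\leq k\norm u-M.$$
For large $M$ it follows that $I(g)\cap I(g')$ has length at least $M-O(1)$. By (A3) and (A1), the lines $a\ga$ and $a'\ga$ are $O(1)$-close. Both $a$ and $a'$ are near the projection of $1$ to these lines, so $d(g,g')=O(1)$.

Thus the map $(g,v)\mapsto z$ has fibers of bounded size. For every finite $F\subset E_\psi$ and all large $r$ we get
$$\sum_{g\in F}\#\big(V\cap B_{r-\abs g-k(g)\norm u-O(1)}\big)\leq O(1)f(r).$$
Dividing by $\lambda^r$ proves the lemma. $\Box$

\medskip
The following consequence is a growth gap of the kind used in \cite{AL}.

\begin{coro}\label{Pthin} Every set $P_m$ is thin.
\end{coro}
{\bf Proof} Let $\sigma_r$ be the number of its elements of length $r$. Lemma \ref{avoid} with constant $\psi$ gives $\sum\sigma_r\lambda^{-r}<\infty$, so $\sigma_r<\lambda^r$ for some $r$. Moreover $\sigma_{r+s}\leq\sigma_r\sigma_s$. $\Box$

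\medskip
{\bf Proof of theorem \ref{lower}} Constants may depend on $u$. For each $x\in X$ choose a shortest $g$ with $og=x$. Geodesics $[1,g]$ project to geodesics of the Schreier graph. If $D=D_{aua^{-1}}(1,g)$ is large, then $[1,g]$ passes within $O(1)$ of two points $au^i,au^j$ at distance $D-O(1)$. The points $oau^i$ and $oau^j$ lie on a $u$-orbit of size at most $\phi(\abs a)$. Hence
$$D\leq\psi(\abs a),\qquad\text{where }\psi=\tfrac12\norm u\phi+O(1).$$
So all the chosen elements belong to $E_\psi$.

Suppose that $f_o(r)/f(r)$ does not tend to $0$. Since $f_o(r+s)\leq f_o(r)f(s)$, there is $c_1>0$ with $f_o(r)\geq c_1\lambda^r$ for all $r$. For a large fixed $w$ we obtain $f_o(jw)-f_o((j-1)w)\geq c_1\lambda^{jw}/2$ for all $j\geq1$. Lemma \ref{avoid} gives $\sum_j\lambda^{-\psi(jw+c)}<\infty$. By monotonicity $\sum_r\lambda^{-\psi(r)}<\infty$, contrary to the hypothesis. $\Box$

\medskip
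The rest of the paper is devoted to the converse.

\begin{thm}\label{subgroup}
Let $\phi$ be non-decreasing with $\sum_r\lambda^{-\tau\phi(r)/2}<\infty$, and let $0<q<1$. There is a free subgroup $H\leq G$ such that the action on $H\backslash G$ with base point $o=H$ satisfies $f_o(r)\geq qf(r)$ for all $r$, and $\per(r)\leq\phi(r)$ for all large $r$.
\end{thm}

{\bf Proof of theorem \ref{main} and corollary \ref{log}} Theorem \ref{subgroup} says that (c) implies (b), and clearly (b) implies (a). Assume (a). Enlarge finitely many values of $\phi$ and apply theorem \ref{lower} to an element with $\norm u=\tau$; this gives (c).

For the first claim of the corollary we may assume that $\per$ is finite, and take $\phi=\per$. The terms of the series in (c) are then monotone and summable, hence $o(1/r)$. For the second claim take $\phi(r)=\frac2\tau(\log_\lambda r+2\log_\lambda\log r)$ for large $r$. $\Box$

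\section{Aperiodic elements and walls}\label{walls}
The strategy in the next proof is modeled on Schmidt's game for badly approximable numbers \cite{Sch}.

\begin{lemm}\label{wall}
There are $m$ and $\eps>0$ with the following property. Let $z$ be a vertex of a geodesic $[x,y]$, and let $\Omega\subset G$ satisfy $\sum_{w\in\Omega}e^{-\eps d(z,w)}\leq1/4$. Then every path from $x$ to $y$ has a vertex in $zP_m\setminus\Omega$.
\end{lemm}
{\bf Proof} Assume $z=1$. Fix an integer $\Lambda>3\delta$ and define $\eps$ by $e^{\eps\Lambda}=\sqrt2$. A subpath of the given path with ends $a,b$ has \emph{level $k$} if $(a,b)\leq k\Lambda$ and $(c,c')\geq k\Lambda-2\delta$ for all its vertices $c,c'$. The whole path has level $0$. The \emph{weight} of a subpath is the sum of $e^{-\eps\abs w}$ over the elements $w\in\Omega$ lying on it.

\medskip
Step 1. Let $\beta$ have level $k$, and suppose that all its vertices have length greater than $(k+1)\Lambda$. Walk from $a$ towards $b$ up to the first vertex $a'$ with $(a,a')\leq(k+1)\Lambda$. The preceding vertex has Gromov product at least $(k+1)\Lambda$ with both $a$ and $a'$. So every vertex $c$ of the subpath $\beta'$ just traversed satisfies $(a,c)\geq(k+1)\Lambda-\delta$, and $\beta'$ has level $k+1$. Starting from $b$ we obtain a second subpath $\beta''$ of level $k+1$.

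For $c'\in\beta'$ and $c''\in\beta''$ we have
$$k\Lambda\geq(a,b)\geq\min\{(a,c'),(c',c''),(c'',b)\}-2\delta,$$
whence $(c',c'')\leq k\Lambda+2\delta$. Therefore $\beta'$ and $\beta''$ are disjoint, and one of them has at most half the weight of $\beta$. Also, for any $\xi\in\partial G$, one of them \emph{avoids} $\xi$, in the sense that $(c,\xi)\leq k\Lambda+O(1)$ for all its vertices $c$.

\medskip
Step 2. We choose nested subpaths $\beta_k$ of level $k$ for as long as Step 1 applies. If $k$ is odd, we pass to a subpath of at most half the weight. Suppose that $k$ is an odd multiple of $2^i$, where $i\geq1$. Consider the elements $u$ with $0<\norm u\leq2^i$ such that some geodesic $[1,c]$, $c\in\beta_k$, follows $u$ towards $u^+$ on the time interval $[k\Lambda-M2^i,k\Lambda]$. All geodesics from $1$ to $\beta_k$ are $O(1)$-close until time $k\Lambda$. By (A3) we can fix the constant $M$ so that all these $u$ have the same attracting point. We pass to a subpath avoiding that point. If there is no such $u$, or if $k=0$, the choice is arbitrary.

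\medskip
Step 3. The path is finite, so the process stops at some level $n$, and $\beta_n$ has a vertex $c$ with $\abs c\leq(n+1)\Lambda$. The weight of $\beta_n$ is at most $2^{-2-\lfloor n/2\rfloor}$, which is less than $2^{-(n+1)/2}\leq e^{-\eps\abs c}$. Hence $c\notin\Omega$.

Suppose that a geodesic $[1,c]$ follows $u$ towards $u^+$ on an interval $[s,t]$. Take the least $i\geq1$ with $\norm u\leq2^i$; then $2^i=O(\norm u)$. Let $C>\Lambda$ be a large constant. If $t-s>m\norm u$ and $m$ is large enough, there is an odd multiple $k$ of $2^i$ with $s\leq k\Lambda-M2^i$ and $k\Lambda\leq t-C$. Then $k<n$, and $\beta_{k+1}$ was chosen to avoid $u^+$. But $(c,u^+)\geq t-O(1)\geq k\Lambda+C-O(1)$, a contradiction. So $c\in P_m$. $\Box$

\medskip
Fix such $\eps$ and $m$, with $m\tau\geq1$, and put $P=P_m\supset S$. Let $Z$ be the Cayley graph of $G$ with respect to $P$. Denote its metric by $\hd$ and its ball of radius $R$ about $1$ by $\hB_R$. Then $\hd\leq d$, $\hB_1=P$, and every set $z\hB_R$ is connected in $\Gamma$. By (A2),
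\begin{equation}\label{DZ}
D_u(x,y)\leq C\norm u\,\hd(x,y).
\end{equation}
In particular every $\hB_R$ is thin, by corollary \ref{Pthin}. Coning off aperiodic words was used by Kapovich \cite{Kap} for free groups, and by Coulon and Gruber \cite{CG} to make such words survive in periodic quotients. For torsion-free groups and odd exponents, the survival of aperiodic elements is used in \cite{Cou13}.

\begin{lemm}\label{Z}
(i) $Z$ is hyperbolic. Every geodesic of $\Gamma$ is at Hausdorff distance $O(1)$ in $Z$ from a geodesic of $Z$ with the same ends.

(ii) For every $R$ there is $R'$ with the following property. If $\hd(x,x')\leq R$ and $\hd(y,y')\leq R$, then each vertex of a $\Gamma$-geodesic $[x,y]$ at $\hd$-distance at least $R'$ from $x$ and $y$ is at $d$-distance $O(1)$ from any $\Gamma$-geodesic $[x',y']$.

(iii) The action of $G$ on $Z$ is acylindrical and all elements of infinite order are loxodromic.
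\end{lemm}
{\bf Proof} A geodesic of $\Gamma$ between adjacent vertices of $Z$ has its vertices at pairwise $\hd$-distance at most $1$. So (i) is the criterion of Kapovich and Rafi \cite[Corollary 2.4]{KR}. By (i), the geodesics $[x,x']$ and $[y,y']$ have $\hd$-diameter at most $R+O(1)$. Thinness of quadrilaterals in $\Gamma$ now gives (ii).

Since $D_u(1,u^j)\geq j\norm u-O(1)$, inequality (\ref{DZ}) shows that $u$ is loxodromic. To prove acylindricity, fix $R$ and let constants depend on it. Let $(x_t)$ be a $\Gamma$-geodesic whose ends are very far apart in $Z$. Removing end pieces of bounded $\hd$-diameter, we get an interval $J$ on which $x_t$ is at $\hd$-distance at least $R'$ from both ends.

Let $g$ move both ends by at most $R$ in $Z$. By (i), $\hd(x_t,gx_t)=O(1)$ for all $t$. By (ii), there is an integer $s$ with $d(gx_t,x_{s\pm t})=O(1)$ on $J$. The sign is $+$, because $J$ has large $\hd$-diameter. Only boundedly many $g$ have $\abs s<s_0$, since they move a fixed vertex a bounded distance in $\Gamma$.

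Suppose that $\abs s\geq s_0$. As $\hd(x_t,x_{t+s})=O(1)$ on $J$, the ratio of the length of $J$ to $\abs s$ is as large as we wish. By (A4) and (A3), all these $g$ have infinite order and lie in a single subgroup $E(u)$, with $u$ primitive. Inequality (\ref{DZ}) gives $\norm g\leq D_u(x_t,gx_t)+O(1)=O(\norm u)$. Finite subgroups of $G$ have bounded order, so $E(u)$ contains boundedly many such $g$. $\Box$

\medskip
Torsion subgroups of $G$ are finite. Hence the action of $G$ on $Z$, like the action on $\Gamma$, is in situation (I).

\begin{defn}
A subgroup $L\leq G$ is $R$-deep if $\hd(x,hx)>R$ for all $x\in G$ and $h\in L\setminus\{1\}$.
\end{defn}

In the mod $2$ homology cover of a graph, a closed path passes over each edge of the base an even number of times (compare \cite{AGS}). The next lemma is a substitute for this fact in which the sets $zP$ replace edges.

\begin{lemm}\label{parity}
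Let $L$ be $2$-deep. Let $\alpha$ be a geodesic of $\Gamma$ from $x$ to $y$, and let $z$ be a vertex of $\alpha$ such that $\alpha$ misses $hzP$ for all $h\in L\setminus\{1\}$. If $\beta$ is a path from $y$ to a point of $L^2x$, then
$$\sum_{w\in L\beta\cap zP}e^{-\eps d(z,w)}>\frac14.$$
\end{lemm}
{\bf Proof} Otherwise, by lemma \ref{wall}, the set $W=zP\setminus L\beta$ separates $x$ from $y$; note that $x,y\in L\beta$. Let $U$ be the component of $\Gamma\setminus W$ containing $x$. For $v,v'\in G$ let $\chi(v,v')\in\mathbb Z/2$ count the $h\in L$ such that $hU$ contains exactly one of $v,v'$. There are finitely many such $h$, because a path from $v$ to $v'$ must meet the corresponding disjoint sets $hW$.

The function $\chi$ is $L$-invariant and $\chi(v,v')+\chi(v',v'')=\chi(v,v'')$. So $h\mapsto\chi(x,hx)$ is a homomorphism, and it vanishes on $L^2$. However $\chi$ equals $1$ on the ends of $\alpha$ and $0$ on the ends of $\beta$. $\Box$

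\begin{lemm}\label{tree}
Let $L\leq G$, and let $M\subset G$ be an $L$-invariant set whose distinct points are at $\hd$-distance greater than $4$. There are an $L$-tree $T$ and an equivariant map $\pi$ from $G$ to its vertices with the following properties.

(i) The edges are the pairs $(z,U)$, where $z\in M$ and $U$ is a component of the graph spanned by $G\setminus zP$. Such an edge lies on $[\pi x,\pi y]$ if and only if $U$ contains exactly one of $x,y$. Edge stabilizers are trivial.

(ii) $d_T(\pi x,\pi y)\leq2\hd(x,y)$.

(iii) If $h\in L$ and the edges $\ed,h\ed$ both lie on $[\pi x,\pi y]$, then $h$ moves some vertex of $Z$ by at most $2\hd(x,y)+2$.
\end{lemm}
{\bf Proof} Each pair $(z,U)$ divides $G$ into two sides, $U$ and $G\setminus U$. We check that any two of these partitions have disjoint sides. For pairs with the same $z$ this is clear. If $z'\neq z$, the connected set $z'P$ misses $zP$, so it lies in one side of $(z,U)$. Let $A$ be the other side. The set $A\cup zP$ is connected and misses $z'P$, so it is disjoint from one side of $(z',U')$.

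If $\hd(x,y)=1$, then $x$ and $y$ are joined by a path in $xP$. It meets at most one of the sets $zP$, so at most two pairs separate $x$ from $y$. It follows that the partitions form a nested system in which any two points are separated finitely many times. The dual tree \cite{Dun} satisfies (i) and (ii). For (iii), join $x$ to $y$ inside $x\hB_{\hd(x,y)}$. If $\ed=(z,U)$, this path meets both $zP$ and $hzP$. $\Box$

\section{Short elements of power subgroups}

\begin{lemm}\label{short}
In theorem \ref{Coulon}, for every $A$ there is $B$ such that the following holds for all large admissible $n$. Let $h\neq1$ lie in the kernel of $\Pi\to\Pi_\infty$, and let $d_Y(x,hx)\leq An$. Then for some loxodromic $u\in\Pi$ the projections of $x$ and $hx$ to the axis of $u$ are at distance at least $n\norm u_Y-B$.

In particular, for some $c>0$ all non-trivial elements of the kernel move every point by at least $cn$. In situation (II) the constants depend only on $A$ and on the constants of hyperbolicity and acylindricity.
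\end{lemm}
{\bf Proof} Let $\mathcal R(\ell)$ be the set of powers $u^n$ with $u$ primitive and $\norm u_Y\leq\ell$. Two primitive elements of one elementary subgroup have equal or inverse $n$-th powers. In situation (I) we enlarge $p_0$ to ensure this, which is possible because finite subgroups have bounded order. Thus, for $1\leq\ell\leq\sqrt n$ and large $n$, theorem \ref{Green} applies to $\mathcal R(\ell)$ with $\Theta=O(\ell)$.

The image of $h$ moves a point of every $Y_k$, $k\geq1$, by at most $C^2A$. If it were non-trivial in $\Pi_1$, it would stay non-trivial in all $\Pi_k$. Hence $h\in\langle\mathcal R(\sqrt n)\rangle$. Theorem \ref{Green} gives $u^n\in\mathcal R(\sqrt n)$ for which the projections of $x$ and $hx$ are at distance at least $n\norm u_Y-O(\sqrt n)$. It follows that $\norm u_Y\leq A+1$ and, for a suitable sign,
$$d_Y(x,u^{\pm n}hx)\leq d_Y(x,hx)-n\norm u_Y+O(\sqrt n)\leq d_Y(x,hx)-1.$$
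Repeating this reduction we reach the identity. So $h\in\langle\mathcal R(A+1)\rangle$, and theorem \ref{Green} applied to $\mathcal R(A+1)$ proves the first claim. The second follows by taking $A=1$. $\Box$

\medskip
Call a subgroup $L\leq G$ \emph{coperiodic} if it is normal and $G/L$ has finite exponent. If $L$ is coperiodic, so is $L^2$.

\begin{coro}\label{Gn}
(i) For every $R$ and all large multiples $n$ of a fixed integer, the subgroup $G^n$ is $R$-deep and $\norm h\geq n\tau$ for all $h\in G^n\setminus\{1\}$. In particular, every coperiodic subgroup contains an $R$-deep coperiodic subgroup.

(ii) There is a thin coperiodic subgroup.
\end{coro}
{\bf Proof} (i) Lemma \ref{short} for $Y=Z$ gives the depth. Suppose that $h\in G^n\setminus\{1\}$ and $\norm h<n\tau$. Choose $x$ with $d(x,hx)\leq n\tau+O(1)$. Lemma \ref{short} for $Y=\Gamma$ gives $u$ and projections $x',y'$ of $x,hx$ with $d(x',y')\geq n\norm u-B$. By (A2),
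$$d(x,x')+d(x',y')+d(y',hx)\leq n\tau+O(1)\leq n\norm u+O(1).$$
So $d(x,x')$, $d(y',hx)$ and $\abs{d(x',y')-n\norm u}$ are bounded independently of $n$. One of the elements $u^{\pm n}h\in G^n$ therefore moves $x$ by $O(1)$, and it is trivial when $n$ is large. Then $\norm h=n\norm u\geq n\tau$, a contradiction.

(ii) The group $G$ has a non-elementary hyperbolic quotient with property (T), namely a common quotient with a hyperbolic Kazhdan group (\cite{Gro}, \cite{Olsh93}). By \cite{IvOl} this has an infinite quotient of finite exponent. An infinite group with property (T) is non-amenable, so theorem \ref{CDS} applies. $\Box$

\begin{coro}\label{Nn}
Let $N$ be a torsion-free coperiodic subgroup. There is $c>0$, and for every $A$ there is $B$, such that the following holds for all large odd $n$. If $h\in N^n\setminus\{1\}$ and $x\in G$, then $\hd(x,hx)\geq cn$. If moreover $\hd(x,hx)\leq An$, then $D_u(x,hx)\geq(n-B)\norm u$ for some $u\in N\setminus\{1\}$.
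\end{coro}
{\bf Proof} The action of $N$ on $Z$ is in situation (II) and has no non-trivial elliptic elements. Apply lemma \ref{short}. It remains to transfer its conclusion from $Z$ to $\Gamma$.

Let $\ga$ be an axis of $u$ in $\Gamma$ and put $v_j=u^j\ga(0)$. By lemma \ref{Z}(i), $\ga$ is $O(1)$-close in $Z$ to an axis of $u$ in $Z$. So $\hd(v_i,v_j)=\abs{i-j}\norm u_Z+O(1)$. As $\norm u_Z$ is bounded away from $0$, there are $i$ and $j\geq i+n-O(1)$ such that $v_i,v_j$ are $O(1)$-close in $Z$ to a $\Gamma$-geodesic $[x,hx]$. By lemma \ref{Z}(ii), for a constant $k$ the points $v_{i+k},v_{j-k}$ are $O(1)$-close to this geodesic in $\Gamma$. Now use (A1) and (A2). $\Box$

\begin{coro}\label{product}
For all odd $n$ above an absolute constant the following holds. Let a group $\Pi$ without involutions act on a tree with trivial edge stabilizers. Then $\Pi$ has a quotient in which the vertex stabilizers embed, and in which every element has order dividing $n$ or is the image of an element fixing a vertex. The non-trivial elements of the kernel move every vertex by at least $cn$, where $c>0$ is absolute.
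\end{coro}
{\bf Proof} If $\Pi$ fixes a vertex, take $\Pi$ itself. If it is infinite cyclic and fixes no vertex, take $\Pi/\Pi^n$. Otherwise we are in situation (II) with absolute constants, and theorem \ref{Coulon} and lemma \ref{short} apply. $\Box$

\section{A tree with positive drift}\label{drift}
The goal of this section is the following statement.

\begin{prop}\label{N}
There are an integer $p$ and $c_0>0$ such that $N=G^p$ has the following properties.

(i) $N$ is $6$-deep, the set $N\hB_3$ is thin, and $\norm h\geq p\tau$ for $h\in N\setminus\{1\}$.

(ii) $N$ acts on a tree $T$ as in lemma \ref{tree}. For the function $\nu(v)=d_T(v,N\pi(1))$, the set $\{g\ \vert\ \nu(\pi g)<c_0\abs g\}$ is thin.
\end{prop}

We first show that a typical element is far in $Z$ from a suitable coperiodic subgroup.

\begin{lemm}\label{far}
For every $R$ there is a coperiodic subgroup $L$ such that $L\hB_R$ is thin.
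\end{lemm}
{\bf Proof} Let $L_0$ be thin and coperiodic, and put $E_0=\{g\ \vert\ d(g,L_0)<\theta\abs g\}$. We have $E_0\cap B_r\subset(L_0\cap B_{(1+\theta)r})B_{\theta r}$, so $E_0$ is thin for some $\theta>0$. Let $\ell$ be given by lemma \ref{regular} for the symmetric thin set $E=E_0\cup\hB_{2R+2}$. Choose an integer $D\geq\ell$ with
$$2\sum_{j\geq D}e^{-\eps(\theta j-\ell)}\leq\frac14,$$
and a $(2D+2R+2)$-deep coperiodic subgroup $L_1\leq L_0$. It suffices to show that no $g\in L_1^2\hB_R$ has an $(E,\ell)$-regular time.

Suppose that $g\in h\hB_R$ with $h\in L_1^2$, and that $a$ is regular. Then $2R+2<\hd(g_a,g_{a+\ell})\leq\ell$. By the depth of $L_1$, these two points cannot both be within $\hd$-distance $R+1$ of $L_1$. Let $z$ be one that is not. Then $zP$ misses $L_1\hB_R$.

Let $\alpha$ be the part of the normal form of $g$ on which $\abs{t-a}\leq D$. By depth, it misses the non-trivial $L_1$-translates of $zP$. Let $\beta$ run from the end of $\alpha$ along the normal form to $g$, then inside $h\hB_R$ to $h$, and then along the $h$-translate of the normal form to the beginning of $h\alpha$. A point of $L_1\beta\cap zP$ lies in a coset $L_1g_t$ with $\abs{t-a}\geq D$. Such a coset has at most one point in $zP$. By regularity, that point is at distance at least $\theta\abs{t-a}-\ell$ from $z$. The choice of $D$ contradicts lemma \ref{parity}. $\Box$

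\medskip
{\bf Proof of proposition \ref{N}} Choose a coperiodic $L_2$ such that $E=L_2\hB_{12}$ is thin, and then $\ell\geq12$ as in lemma \ref{regular}. Let $L_3\leq L_2$ be coperiodic and $2\ell$-deep, and put $L=L_3^2$. Call $w\in G$ \emph{marked} if it is the end $x_t$ of a geodesic $x_0,\dots,x_t$ such that
$$x_0\in L,\qquad t\geq\ell,\qquad \hd(x_s,L_2w)>12\ \text{ for all }s\leq t-\ell.$$
The set of marked points is $L$-invariant. It contains $g_a$ whenever $a$ is an $(E,\ell)$-regular time of $g$.

\medskip
Step 1. \emph{There is $D$ such that marked points $w,w'$ with $\hd(w,w')\leq4$ satisfy $d(w,w')\leq D$.}

Let $x_0,\dots,x_t$ and $y_0,\dots,y_{t'}$ be the corresponding geodesics, and let $\alpha$ be the segment $x_{t-\ell},\dots,x_t$. It has a vertex $z$ with $\hd(z,w)=6$. By depth, $\alpha$ misses the non-trivial $L_3$-translates of $zP$. Put $h=y_0x_0^{-1}\in L_3^2$. Let $\beta$ run from $w$ to $w'$ inside $w\hB_4$, then back along the second geodesic to $y_0=hx_0$, and then along $hx_0,\dots,hx_{t-\ell}$.

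The set $zP$ misses $L_3w\hB_4$, by the choice of $z$ and by depth. It lies within $\hd$-distance $11$ of $w$ and $w'$, so it misses $L_3x_s$ for $s\leq t-\ell$ and $L_3y_s$ for $s\leq t'-\ell$. By depth it contains no non-trivial translate of the last $\ell$ vertices $y_s$. Thus only these $\ell$ vertices can belong to $L_3\beta\cap zP$. Lemma \ref{parity} gives
$$\ell\, e^{-\eps(d(w,w')-2\ell)}>1/4,$$
which bounds $d(w,w')$.

\medskip
Step 2. Color the cosets $Lg$ red or blue, independently and with equal probabilities. Let $M$ be the set of marked points $w$ such that $Lw$ is red and all other cosets meeting $wB_D$ are blue. This set is $L$-invariant. By Step 1 and depth, its distinct points are at $\hd$-distance greater than $4$. Let $\kappa(g)$ be the number of cosets $Lg_a\subset M$ with $a$ a regular time of $g$.

Suppose that $g$ has at least $\abs g/2$ regular times. Regular times differing by at least $\ell$ give different cosets. The graph $L\backslash\Gamma$ has bounded degree, so at least $c_1\abs g$ of these cosets have pairwise disjoint $D$-balls in it, for a constant $c_1>0$. These cosets lie in $M$ independently, each with probability at least $2^{-f(D)}$. By Chernoff's inequality there is $c_0>0$ such that $\kappa(g)<c_0\abs g$ with probability at most $e^{-c_0\abs g}$.

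Hence the sum of $\lambda^{-\abs g}e^{c_0\abs g/2}$ over those of these elements that have $\kappa(g)<c_0\abs g$ has finite expectation. Fix a coloring for which it is finite. By lemma \ref{regular}, the set of all $g$ with $\kappa(g)<c_0\abs g$ is then thin.

\medskip
Step 3. Let $T$ be the tree of lemma \ref{tree} for $L$ and $M$. Let $a$ be a regular time of $g$ with $z=g_a\in M$. The points $1$ and $g$ lie outside $zP$, and lemma \ref{wall} shows that $zP$ separates them. So $[\pi(1),\pi g]$ contains an edge $\ed=(z,U)$. It contains no other edge of the orbit $L\ed$. Indeed, for $h\in L\setminus\{1\}$ we have $g_t\notin hzP$, by regularity if $\abs{t-a}\geq\ell$ and by depth otherwise.

The parity of the number of edges of $L\ed$ on $[\pi(1),h\pi(1)]$ is a homomorphism of $h\in L$. Therefore $[h\pi(1),\pi g]$ contains an edge of $L\ed$ for every $h\in L^2$. Different cosets $Lg_a$ give different orbits of edges, so
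$$d_T(\pi g,L^2\pi(1))\geq\kappa(g).$$
Finally take $p$ divisible by the exponent of $G/L^2$ and as in corollary \ref{Gn}(i) with $R=6$. Then $N\leq L^2$ and $N\hB_3\subset E$, and both claims follow. $\Box$

\section{Proof of theorem \ref{subgroup}}
Fix $N=G^p$, $T$, $\pi$ and $\nu$ as in proposition \ref{N}. Write $v_0=\pi(1)$, and $\nu(g)=\nu(\pi g)$ for $g\in G$. Given a subgroup $K\leq N$, say that $g$ \emph{has a $K$-loop} if $\hd(kg_a,g_b)\leq3$ for some prefixes $g_a,g_b$ and some $k\in K\setminus\{1\}$. Inverting $k$ if necessary, we may assume $a\leq b$.

\begin{lemm}\label{inject}
Distinct elements without $K$-loops lie in distinct right cosets of $K^2$.
\end{lemm}
{\bf Proof} Let $g,g'$ have no $K$-loops and let $g=hg'$ with $h\in K^2$. We may assume $g\neq1$. Apply lemma \ref{parity} to the subgroup $K$, the normal form $\alpha$ of $g$, any vertex $z=g_t$, and the reversed $h$-translate $\beta$ of the normal form of $g'$. It shows that $K\beta$ meets $g_tP$. So there are $k_t\in K$ and a prefix $y_t$ of $g'$ with $\hd(g_t,k_ty_t)\leq1$. At the ends we can take $k_0=1$ and $k_{\abs g}=h$. Now $\hd(k_ty_t,k_{t+1}y_{t+1})\leq3$, and $g'$ has no $K$-loop. Hence $k_t=k_{t+1}$ for all $t$, and $h=1$. $\Box$

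\medskip
For large $i$ let $n_i$ be the greatest odd integer such that $2pn_i\leq\phi(\lfloor4^i/(6p)\rfloor)$. These numbers are non-decreasing, and the condensation test gives
\begin{equation}\label{series}
\sum_i4^i\lambda^{-p\tau n_i}<\infty.
\end{equation}
In particular $n_i/i$ is bounded away from $0$ for large $i$.

Let $i_0$ be a large integer. Put $s_{i_0}=0$, and for $i>i_0$ let $s_i$ be an integer with $4^i\leq s_i<2\cdot4^i$. These numbers will be chosen at the end, and no constant below depends on them or on $i_0$. For $i\geq i_0$, \emph{zone $i$} is the subforest of $T$ spanned by the vertices with $s_i\leq\nu<s_{i+1}$.

\begin{lemm}\label{K}
There are a constant $c_2>0$ and a normal subgroup $K$ of $N$ with the following properties.

(i) If $i\geq i_0$, $h\in N$ and $d_T(v_0,hv_0)<s_{i+1}$, then $h$ has order at most $n_i$ modulo $K$.

(ii) If $k\in K$ and a segment $[v,kv]$ lies in zone $i$, then $k\in N^{n_i}$.

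(iii) If $k\in K\setminus\{1\}$, $x\in G$ and $\abs{\nu(x)-s_i}\leq6$ for some $i>i_0$, then $\hd(x,kx)\geq c_2i$.
\end{lemm}
{\bf Proof} Let $T_i$ be the component of $v_0$ in the subforest $\{\nu<s_{i+1}\}$, and let $A_i$ be its stabilizer in $N$. Every component of this subforest meets $Nv_0$, so it is a translate of $T_i$. The groups $A_i$ increase and exhaust $N$. We construct normal subgroups $K_i$ of $A_i$ such that all elements of $A_i/K_i$ have odd order at most $n_i$, and
\begin{equation}\label{Ki}
K_i\cap A_{i-1}=K_{i-1}\quad(i>i_0),\qquad K_i\cap\Stab(Y)=\Stab(Y)^{n_i}
\end{equation}
for every component $Y\subset T_i$ of zone $i$. We begin with $K_{i_0}=A_{i_0}^{n_{i_0}}$.

For $i>i_0$, collapse all edges of $T_i$ except those joining zone $i-1$ to zone $i$. The vertices of the resulting tree $T_i'$ are the $A_i$-translates of $T_{i-1}$ and the components $Y$. Let $J_i$ be the normal closure in $A_i$ of $K_{i-1}$ and the groups $\Stab(Y)^{n_i}$. Edge stabilizers are trivial, so by Bass--Serre theory $A_i/J_i$ acts on the tree $J_i\backslash T_i'$ with trivial edge stabilizers. Its vertex stabilizers are conjugates of $A_{i-1}/K_{i-1}$ and of the groups $\Stab(Y)/\Stab(Y)^{n_i}$. Their elements have odd order at most $n_i$, and in particular $A_i/J_i$ has no involutions. Let $A_i/K_i$ be the quotient provided by corollary \ref{product} with exponent $n_i$. It has the required properties.

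Put $K=\bigcup K_i$. Then $K$ is normal in $N$ and $K\cap A_i=K_i$. In (i) we have $h\in A_i$, which proves the claim. In (ii) we may assume after conjugation that $v\in T_i$. Then $k$ stabilizes a component $Y$, and (\ref{Ki}) applies.

For (iii), suppose that $\hd(x,kx)<c_2i$, where $c_2$ is small. The segment $\sigma=[\pi x,k\pi x]$ has length less than $2c_2i$, so $s_{i-1}\leq\nu<s_{i+1}$ on it. After conjugation $\sigma\subset T_i$ and $k\in K_i$. If $\sigma$ lies in one zone, then (ii) and corollary \ref{Nn} give $\hd(x,kx)\geq cn_{i-1}$. This is impossible for small $c_2$.

Otherwise $\sigma$ has a non-degenerate image in $T_i'$. Since $\sigma$ is short, corollary \ref{product} shows that $k\in J_i$. So this image projects to a closed path in the tree $J_i\backslash T_i'$, and that path must backtrack. Thus two consecutive uncollapsed edges of $\sigma$ have the form $\ed,k'\ed$ with $k'\in J_i\setminus\{1\}$. As $k'$ preserves $\nu$, the part of $\sigma$ between them is a segment $[v,k'v]$, and it lies in one zone. By (ii) and corollary \ref{Nn}, $k'$ moves every vertex of $Z$ by at least $cn_{i-1}$. By lemma \ref{tree}(iii), it moves some vertex by at most $2c_2i+2$. Again this is impossible for small $c_2$ and large $i_0$. $\Box$

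\begin{lemm}\label{rare}
For every $\eta>0$ one can choose $i_0$ and the numbers $s_i$ so that every element with a $K$-loop has a prefix in a set $F$ with $\mu(F)<\eta$.
\end{lemm}
{\bf Proof} Put $E=N\hB_3$. Let $F_0$ be the set of $g$ with $\abs g\geq i_0$ such that either $\nu(g)<c_0\abs g$, or $g$ has a suffix in $E$ of length greater than $A\log\abs g$. As $E$ is thin, we can fix $A$ so that the elements of the second kind of length $t$ contribute $O(t^{-2})$ to $\mu$. The elements of the first kind form a thin set. Hence $\mu(F_0)\to0$ as $i_0\to\infty$.

Passing to a prefix, it is enough to consider $g\notin F_0$ with $\hd(kg_a,g)\leq3$ for some $a$ and some $k\in K\setminus\{1\}$. The suffix $w=g_a^{-1}g$ belongs to $E$, since $N$ is normal. The triangle inequality gives
\begin{equation}\label{move}
\hd(g_t,kg_t)\leq\abs w+3\qquad(a\leq t\leq\abs g).
\end{equation}
Let $\sigma=[\pi g_a,k\pi g_a]$. By lemma \ref{tree}(ii), every vertex of $\sigma$ is within $6$ of some $\pi g_t$ with $a\leq t\leq\abs g$. If $\abs g\geq i_0$, then $\abs w\leq A\log\abs g$ and $\nu\geq c_0\abs g-2A\log\abs g-6$ on $\sigma$. Therefore, for a constant $C_1$,
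\begin{equation}\label{size}
\text{if $\sigma$ meets zone $i$, then }\abs g\leq C_14^i\text{ and }\abs w\leq C_1i.
\end{equation}
For $\abs g<i_0$ this holds trivially.

\medskip
Case 1. \emph{The segment $\sigma$ does not lie in one zone.} Then it has a vertex with $\nu=s_i$ for some $i>i_0$. So $\abs{\nu(g_t)-s_i}\leq6$ for some $t\geq a$. Lemma \ref{K}(iii) and (\ref{move}) give $\abs w\geq c_2i-3$.

For an integer $s$, let $F_i'(s)$ be the set of $g\in B_{C_14^i}$ having a suffix $w=g_a^{-1}g\in E$ such that $\abs w\geq c_2i-3$ and $\abs{\nu(g_t)-s}\leq6$ for some $t\geq a$. This set is defined without reference to $K$, and our element lies in $F_i'(s_i)$. A given pair $(g_a,w)$ accounts for at most $13(\abs w+1)$ values of $s$. Hence
$$\sum_s\mu(F_i'(s))\leq\mu(B_{C_14^i})\sum_{w\in E,\ \abs w\geq c_2i-3}13(\abs w+1)\lambda^{-\abs w}\leq C4^ie^{-c_3i}$$
for some $c_3>0$. There are $4^i$ candidates for $s_i$. We choose one with $\mu(F_i'(s_i))\leq Ce^{-c_3i}$.

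\medskip
Case 2. \emph{The segment $\sigma$ lies in zone $i$.} Then $k\in N^{n_i}$. By (\ref{move}) and (\ref{size}), $\hd(g_a,kg_a)$ is at most a constant multiple of $n_i$. Corollary \ref{Nn} and (\ref{DZ}) give $u\in N\setminus\{1\}$ with $D_u(g_a,g)\geq(n_i-B)\norm u$, where $B$ is a constant.

By (A1) and (A2), the normal form of $g$ therefore has a prefix of the form $g'v^jb$, with length at least $\abs{g'}+j\norm v-O(1)$. Here $g'$ is a prefix of $g$, $\abs b=O(1)$, and $j=n_i-B'$ for a constant integer $B'$. The element $v$ is a conjugate of $u^{\pm1}$ with $\abs v\leq\norm v+O(1)$. Let $F_i''$ be the set of all prefixes obtained in this way. We have $\norm v\geq p\tau$ by proposition \ref{N}(i), and the sum of $\lambda^{-2\norm v}$ over all possible $v$ is bounded by a constant. Consequently
$$\mu(F_i'')\leq C4^i\sum_v\lambda^{-j\norm v}\leq C4^i\lambda^{-(j-2)p\tau}\sum_v\lambda^{-2\norm v}\leq C'4^i\lambda^{-p\tau n_i}.$$

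Let $F$ be the union of $F_0$, the sets $F_i'(s_i)$ for $i>i_0$, and the sets $F_i''$ for $i\geq i_0$. By (\ref{series}), $\mu(F)\to0$ as $i_0\to\infty$. $\Box$

\medskip
The last lemma is needed only to make the stabilizer free, as it is in \cite{Cha}.

\begin{lemm}\label{free}
A torsion-free $6$-deep subgroup $H\leq G$ is free.
\end{lemm}
{\bf Proof} For $z\in G$ let $T_z$ be the tree of lemma \ref{tree} for $H$ and $M=Hz$, with map $\pi_z$. Let $A\leq H$ be finitely generated, let $h\in A\setminus\{1\}$, and take $z$ on an axis of $h$. By lemmas \ref{wall} and \ref{Z}, some component $U$ of the complement of $zP$ contains $h^jz$ and not $h^{-j}z$, for all large $j$. If $h$ fixed a vertex $v$ of $T_z$, the edge $(z,U)$ would lie on $[v,h^j\pi_z(z)]$ for infinitely many $j\in\mathbb Z$. Then $[v,\pi_z(z)]$ would have infinitely many edges. So $A$ fixes no vertex, and it is infinite cyclic or a non-trivial free product. By Grushko's theorem and induction on the rank, $A$ is free.

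Let $H_r$ be generated by the elements $h\in H$ with $\hd(hB_r,B_r)\leq3$. By depth there are finitely many of these, and the groups $H_r$ exhaust $H$. Choose $r$ so that $B_r$ contains a generating set of $A$; then $A\leq H_r$. Suppose that $A\leq A'\leq H$ and $h\in A'\setminus H_r$. Some vertex $z$ of $[1,h]$ satisfies $zP\cap HB_r=\emptyset$. Indeed, otherwise the translates of $B_r$ met along $[1,h]$ would express $h$ in the generators of $H_r$. In $T_z$ the group $A$ fixes $\pi_z(1)$, while $h$ does not, by lemma \ref{wall}. So $A$ lies in a proper free factor of $A'$.

It follows that, for $R\geq r$, the smallest free factor of $H_R$ containing $A$ lies in $H_r$. By the Kurosh theorem it coincides with the smallest free factor of $H_r$ containing $A$, so it does not depend on $R$. Thus $A$ lies in a finitely generated subgroup which is a free factor of every larger finitely generated subgroup of $H$. Hence $H$ is the union of a chain of free groups, each a free factor of the next. $\Box$

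\medskip
{\bf Proof of theorem \ref{subgroup}} By lemma \ref{rare} and (\ref{prefix}), we can choose $K$ so that for every $r$ at least $qf(r)$ elements of $B_r$ have no $K$-loop. Put $H=K^2$. This group is free by lemma \ref{free}, and $f_o(r)\geq qf(r)$ by lemma \ref{inject}.

Let $a,g\in B_r$, where $r\geq4^{i_0}$. Choose $i$ with $4^i\leq6pr<4^{i+1}$; then $i\geq i_0$. The element $h=ag^pa^{-1}$ belongs to $N$, and
$$d_T(v_0,hv_0)\leq2\abs h\leq6pr<s_{i+1}.$$
By lemma \ref{K}(i), $h^j\in K$ for some $1\leq j\leq n_i$. So $ag^{2pj}a^{-1}\in H$, that is, $g^{2pj}$ fixes the point $oa$. The orbit $oa\langle g\rangle$ therefore has at most
$$2pn_i\leq\phi(\lfloor4^i/(6p)\rfloor)\leq\phi(r)$$
points. Hence $\per(r)\leq\phi(r)$. $\Box$

\end{document}
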